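# Quotients of Poincaré series and traces on Hecke algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $(W,S)$ be a Coxeter system with $S$ finite. We write $l$ for the length function, $\le$ for the Bruhat order and $m(s,t)$ for the order of $st$. Let $*$ be an automorphism of $(W,S)$ with square $1$, and let $\mathbf I_*=\{z\in W;z^*=z^{-1}\}$. The orbits of the action $z\mapsto xzx^{*-1}$ of $W$ on $\mathbf I_*$ will be called twisted classes. Lusztig [L3] proved the identity
$$\sum_{z\in\mathbf I_*}u^{l(z)}\Big(\frac{u-1}{u+1}\Big)^{\phi(z)}=\frac{\sum_{w\in W}u^{2l(w)}}{\sum_{w=w^*}u^{l(w)}}\tag{a}$$
in $\mathbf Z[[u]]$. Here $\phi$ is constant on twisted classes, $\phi(1)=0$, and $\phi(sz)=\phi(z)+1$ if $sz=zs^*>z$.

The finite case of (a) goes back to [L1], and the case of affine type $A$ with $*=1$ to [MW]. Recently de Man [dM] found a recurrence for the length generating function of any twisted class. From it he deduced the rationality of this function and a new proof of (a).

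These results concern one parameter and an automorphism of order at most $2$. In this paper the automorphism is arbitrary, and the numerator and the denominator carry independent systems of parameters.

**0.2.** Let $\mathcal K$ be a field of characteristic $0$ which is complete for a nonarchimedean absolute value, for example $\mathbf Q((u))$. Series in several indeterminates $u_i$ are covered by setting $u_i=x_iu$ in $\mathbf Q(x_1,x_2,\dots)((u))$.

Let $\delta$ be any automorphism of $(W,S)$. A subset $J\subset S$ is *stable* if $\delta(J)=J$. In this case we set $\epsilon_J=(-1)^n$, where $n$ is the number of $\delta$-orbits in $J$. A subset $J$ is *spherical* if the subgroup $W_J$ generated by it is finite, and then $w_J$ is the longest element of $W_J$.

The fixed group $W^\delta$ is a Coxeter group with generators $w_\omega$, where $\omega$ runs over the spherical $\delta$-orbits in $S$. Its standard parabolic subgroups are the $W_J^\delta$ with $J$ stable. The function $l$ is additive along reduced expressions in $W^\delta$, and $w_\omega$ is a descent of $w\in W^\delta$ if and only if the elements of $\omega$ are descents of $w$ in $W$. (See [St] and [L2, Appendix].)

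We fix two systems of parameters in $\mathcal K$:

- elements $q_s$ $(s\in S)$ with $0<|q_s|<1$, such that $q_s=q_t$ whenever $t$ is conjugate to $s$ or $t=\delta(s)$;
- elements $p_\omega$ with $|p_\omega|<1$, such that $p_\omega=p_{\omega'}$ whenever $w_\omega,w_{\omega'}$ are conjugate in $W^\delta$.

We write $p_s$ for $p_{\{s\}}$. Multiplying along reduced expressions we obtain $q_w$ $(w\in W)$ and $p_w$ $(w\in W^\delta)$. For stable $J$ we set
$$\mathbf P_J=\sum_{w\in W_J}q_w,\qquad \mathbf P_J^\delta=\sum_{w\in W_J^\delta}p_w .$$
Both series converge to elements of absolute value $1$.

Let $H$ be the Hecke algebra over $\mathcal K$, with basis $(T_w)$ and quadratic relations $(T_s+1)(T_s-q_s)=0$. Let $H_J$ be the span of the $T_w$, $w\in W_J$. We let $\delta$ act by $T_w\mapsto T_{\delta(w)}$. A *$\delta$-trace* is a linear form $f$ such that $f(h'h)=f(h\delta(h'))$ for all $h,h'$. We regard it as a function on $W$, writing $f(w)=f(T_w)$. It is *summable* if $f(w)\to0$ as $l(w)\to\infty$, and then we set
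$$\mathcal R_J(f)=\sum_{w\in W_J}f(w).$$
Adapting the terminology of [L3], we say that a summable $\delta$-trace $f$ has *property* $\mathbf X$ if
$$\mathcal R_J(f)=\mathbf P_J/\mathbf P_J^\delta\tag{a}$$
for every stable $J$, including $J=S$.

We shall see in 3.1 that a function supported on $\mathbf I_*$ is a $*$-trace if and only if $f(szs^*)=q_sf(z)$ whenever $l(szs^*)=l(z)+2$. So the summand of 0.1(a) is a $*$-trace for $q_s=u^2$, and the theorem of [L3] says that it has property $\mathbf X$ for $p_w=u^{l(w)}$. The main result of this paper is the following.

**Theorem 0.3.** (a) *For any $W,\delta,q,p$ there exists a $\delta$-trace with property $\mathbf X$.*

(b) *Assume that $\delta=*$ has square $1$. A $*$-trace with property $\mathbf X$ which is supported on $\mathbf I_*$ exists if and only if the following two conditions hold:*

(i) *$p_{\{s,s^*\}}=q_s^k$ whenever $m(s,s^*)=2k<\infty$;*

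(ii) *$(1-p_s-q_s^{k+1}+p_sq_s^k)(1-p_s^{2k+1})=(1-p_s)(1-q_s^{2k+1})$ whenever $s=s^*$, $t=t^*$ and $m(s,t)=2k+1\ge3$.*

*Such a trace is unique.*

Thus the only obstructions to an identity like 0.1(a) come from dihedral subgroups. If $k=1$, or if $q_s,p_s$ are powers of one indeterminate, then (ii) means that $q_s=p_s$ or $q_s=p_s^2$. As a special case we obtain 0.1(a) with unequal parameters.

**Corollary 0.4.** *Let $u_s$ $(s\in S)$ be indeterminates, with $u_s=u_t$ whenever $t$ is conjugate to $s$ or to $s^*$. Define $u_w$ by multiplying along a reduced expression. There is a unique function $c$ on $\mathbf I_*$, with values in the field of rational functions in the $u_s$ and constant on twisted classes, such that for every stable $J$*
$$\sum_{z\in\mathbf I_*\cap W_J}c(z)u_z=\frac{\sum_{w\in W_J}u_w^2}{\sum_{w\in W_J^*}u_w}.$$

Here, as in 0.2, $W_J^*$ is the fixed group of $*$ in $W_J$. The function $c$ is not in general a product of the factors $(u_s-1)/(u_s+1)$; see 3.6.

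The passage from finite to infinite Coxeter groups rests on the next result. A *compatible family* is a collection of $\delta$-traces $\sigma_J$ on $H_J$, one for each spherical stable $J$, such that $\sigma_J|_{H_K}=\sigma_K$ for $K\subset J$.

**Theorem 0.5.** (a) *If $W$ is infinite and $f$ is a summable $\delta$-trace, then*
$$\sum_{J\ \mathrm{stable}}\epsilon_J\,\mathcal R_J(f)/\mathbf P_J=0 .$$

(b) *Every compatible family is the restriction of a summable $\delta$-trace on $H$.*

By (a) and induction on $|S|$, the sum $\mathcal R_S(f)$ depends only on the compatible family defined by $f$.

**0.6.** Theorem 0.5 is proved in 1.4 and 2.6, and Theorem 0.3 in 2.7 and 3.5. In 3.7 we settle a factorization problem which Hultman [H] left open for infinite $W$. In Section 4 we give an analogue of 0.1(a) in which $2$ is replaced by any $n$ with $\delta^n=1$ and the summands come from counting points.

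For $\delta=*$, $q_s=u^2$ and $f(z)=u^{l(z)}$ on one twisted class (zero elsewhere), 0.5(a) is de Man's recurrence for infinite $W$. His proof computes Lefschetz numbers on finite subcomplexes of the Coxeter complex, one twisted involution at a time. Ours uses the same complex over a completion of $H$. It is related to the interpretations of $1/\mathbf P_S$ as an Euler characteristic in [D] and [TW].

Traces are described by class polynomials for finite Coxeter groups [GP], for affine Weyl groups [HN], and for the Hecke algebras of split Kac–Moody groups [HS]. The proof of 0.5(b) needs no such description. It uses an alternating sum modelled on the character formula of [SS], together with Kato's duality [K]. The proof of 0.3(b) uses 0.1(a) for finite $W$.

## 1. The sums $\mathcal R_J(f)$

**1.1.** We recall a twisted form of the Hopf trace formula. Let $A$ be a ring with an automorphism $\delta$, and let $f:A\to\mathcal K$ be additive with $f(a'a)=f(a\delta(a'))$. An additive map $g$ of right $A$-modules is *semilinear* if $g(ma)=g(m)\delta(a)$.

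Let $M$ be a finitely generated projective right module. Choose $m_i\in M$ and $\xi_i\in\operatorname{Hom}_A(M,A)$ with $m=\sum_im_i\xi_i(m)$ for all $m$. For semilinear $g:M\to M$ we set $\operatorname{tr}_f(g)=\sum_if(\xi_i(gm_i))$.

Let $M',m'_j,\xi'_j$ be a second such set of data. If $\alpha:M\to M'$ is linear and $g:M'\to M$ is semilinear, then
$$\operatorname{tr}_f(g\alpha)=\operatorname{tr}_f(\alpha g).\tag{a}$$
Indeed, the two sides are $\sum_{i,j}f\big(\xi_i(gm'_j)\,\delta(\xi'_j(\alpha m_i))\big)$ and $\sum_{i,j}f\big(\xi'_j(\alpha m_i)\,\xi_i(gm'_j)\big)$. Taking $\alpha=1$ shows that $\operatorname{tr}_f$ is independent of the choices.

If $g$ is a semilinear endomorphism of a bounded exact complex $(C^k,d)$ of finitely generated projective modules, then
$$\sum_k(-1)^k\operatorname{tr}_f(g|C^k)=0.\tag{b}$$
To see this, write $1=d\kappa+\kappa d$ with $\kappa$ linear. By (a), $\operatorname{tr}_f(g\kappa d|C^k)=\operatorname{tr}_f(gd\kappa|C^{k+1})$, so the sum telescopes.

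**1.2.** For $J\subset S$ let $\lambda_J$ be the top exterior power of $\mathbf Z^J$, viewed inside the exterior algebra of $\mathbf Z^S$. If $J$ is stable, $\delta$ acts on $\lambda_J$ by $(-1)^{|J|}\epsilon_J$. Set
$$Z^k=\bigoplus_{|J|=k}\mathbf Z[W/W_J]\otimes\lambda_J,\qquad d(xW_J\otimes\lambda)=\sum_{s\notin J}xW_{J\cup\{s\}}\otimes(s\wedge\lambda).$$
Up to reindexing, this is the augmented chain complex of the Coxeter complex. The latter is contractible if $W$ is infinite and is a sphere if $W$ is finite (see [AB]). Hence $Z^\bullet$ is exact if $W$ is infinite. If $W$ is finite, its cohomology is concentrated in degree $0$ and is generated by $\sum_w(-1)^{l(w)}w$.

**1.3.** Assume that $W$ is infinite. Let $\mathcal O$ be the valuation ring of $\mathcal K$ and $\mathfrak a$ the ideal generated by the $q_s$. The multiplication rules show that
$$\bigoplus_w\mathfrak a^{\max(k-l(w),0)}T_w\qquad(k\ge0)$$
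is a two-sided ideal of $\bigoplus_w\mathcal OT_w$. The completion $\hat H$ with respect to these ideals is a topological ring. It consists of all formal sums $\sum_wa_wT_w$ with $a_w\in\mathcal O$, with the product topology. A summable $\delta$-trace $f$ extends continuously to $\hat H$, and the extension again satisfies $f(h'h)=f(h\delta(h'))$.

For any $J\subset S$, spherical or not, set
$$e_J=\Big(\sum_{w\in W_J}q_w\Big)^{-1}\sum_{w\in W_J}T_w\in\hat H .$$
Grouping $w$ with $ws$ gives $e_JT_s=q_se_J$ for $s\in J$. So $e_J$ is an idempotent, and $f(e_J)=\mathcal R_J(f)/\mathbf P_J$ for stable $J$.

If $x$ is minimal in $W_Jx$ and $y\in W_J$, then $e_JT_{yx}=q_ye_JT_x$, and $e_JT_x$ is a unit multiple of $\sum_{w\in W_Jx}T_w$. It follows that

(a) $e_J\hat H$ *consists of the sums $\sum a_wT_w$ in which $a_w$ is constant on each coset $W_Jx$.*

**1.4.** We prove Theorem 0.5(a). Since $Z^\bullet$ is a bounded exact complex of free abelian groups, $\operatorname{Hom}(Z^\bullet,\mathcal O)$ is exact. Using 1.3(a) and the map $w\mapsto w^{-1}$, we identify its terms with
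$$\bigoplus_{|J|=k}e_J\hat H\otimes\operatorname{Hom}(\lambda_J,\mathbf Z).$$
The differential is a signed sum of the inclusions $e_J\hat H\subset e_{J-\{s\}}\hat H$. Thus we have an exact complex of finitely generated projective right $\hat H$-modules, on which $\delta$ acts semilinearly.

The summands with $J$ not stable are moved by $\delta$ and contribute nothing to $\operatorname{tr}_f(\delta)$. A stable $J$ contributes $(-1)^{|J|}\epsilon_Jf(e_J)$. Now 1.1(b) gives $\sum_J\epsilon_Jf(e_J)=0$, as required.

**Proposition 1.5.** *A summable $\delta$-trace which satisfies 0.2(a) for all spherical stable $J$ has property $\mathbf X$.*

Let $D(w)$ be the right descent set of $w$. For stable $J$, the quotient $\mathbf P^\delta_S/\mathbf P^\delta_J$ is the sum of the $p_w$ over all $w\in W^\delta$ with $D(w)\cap J=\emptyset$. If $W$ is infinite and $w\in W^\delta$, then $D(w)$ is a proper stable subset of $S$. This gives Steinberg's formula
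$$\sum_{J\ \mathrm{stable}}\epsilon_J/\mathbf P_J^\delta=0 .$$
Comparing it with 0.5(a), we see that 0.2(a) holds for $S$ if it holds for all proper stable subsets. The proposition follows by induction on $|S|$.

## 2. The linear forms $\Theta_y$

**2.1.** We fix a compatible family $(\sigma_J)$. Let $W^J$ be the set of all $x$ which are minimal in $xW_J$, so that $H=\bigoplus_{x\in W^J}T_xH_J$. For stable $J$, $x\in W^J$ and $h\in H$, we define $\pi_{J,x}(h)\in H_J$ by requiring that $T_x\pi_{J,x}(h)$ be the component of $hT_{\delta(x)}$ in $T_xH_J$. For stable $K\subset J$ and $x'\in W^K\cap W_J$ we have $\pi_{K,xx'}=\pi_{K,x'}\circ\pi_{J,x}$.

For $y\in W$ let $D_y$ be the largest stable subset of $D(y)$. It is spherical. We set
$$\Theta_y(h)=\sum_{J\subset D_y,\ J\ \mathrm{stable}}\epsilon_J\,\sigma_J(\pi_{J,yw_J}(h)).$$
Write $D=D_y$ and $x=yw_D$. Then $\Theta_y=\Theta_{w_D}\circ\pi_{D,x}$. Denoting by $[T_a:h]$ the coefficient of $T_a$ in $h$, we obtain
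$$\Theta_y(T_w)=\sum_{v\in W_D}[T_{xv}:T_wT_{\delta(x)}]\ \Theta_{w_D}(T_v).\tag{a}$$

**Lemma 2.2.** *Let $D$ be spherical and stable, and let $L$ be a proper stable subset of $D$. Then $\Theta_{w_D}$ vanishes on $H_L$.*

The elements $T_{z^{-1}}^{-1}$, $z\in W_L$, span $H_L$. Fix $z\in W_L$ and set $z'=w_Dzw_D$. Let $J\subset D$ be stable. The element $x=w_Dw_J$ is fixed by $\delta$, and
$$T_{z^{-1}}^{-1}T_x=T_{z^{-1}}^{-1}T_{w_D}T_{w_J}^{-1}=T_{w_Dz'}T_{w_J}^{-1}.$$
So $\pi_{J,x}(T_{z^{-1}}^{-1})$ is $0$ if $z'\notin W_J$, and is $T_{w_Jz'}T_{w_J}^{-1}$ if $z'\in W_J$. In the second case, since $\delta$ fixes $w_J$,
$$\sigma_J(T_{w_Jz'}T_{w_J}^{-1})=\sigma_J(T_{w_J}^{-1}T_{w_Jz'})=\sigma_D(T_{z'^{-1}}^{-1}).$$
This value is independent of $J$. It remains to show that $\sum\epsilon_J=0$, where $J$ runs over the stable subsets of $D$ with $z'\in W_J$. This holds because $w_DLw_D$ is a proper stable subset of $D$ with this property. The lemma follows.

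**2.3.** For $g\in W$ let $Y_g$ be the set of $y\in W$ with the following property: if $D=D_y$ and $x=yw_D$, then $v=x^{-1}g\delta(x)$ lies in $W_D$, but in no $W_L$ with $L$ a proper stable subset of $D$.

If $T_a$ occurs in $T_wT_b$, then $a=gb$ for some $g\le w$. Hence 2.1(a) and 2.2 show that

(a) $\Theta_y(T_w)=0$ *unless $y\in Y_g$ for some $g\le w$.*

**Proposition 2.4.** (a) *$Y_g$ is finite.* (b) *If $K$ is stable and $g\in W_K$, then $Y_g\subset W_K$.*

Let $y\in Y_g$, let $D,x,v$ be as in 2.3, and set $G=xW_Dx^{-1}=yW_Dy^{-1}$. Let $\theta$ be the automorphism $a\mapsto g\delta(a)g^{-1}$ of $W$. Let $N(a)$ be the finite set of reflections $t$ with $ta<a$. We first show:

(c) *$G$ is the smallest $\theta$-stable subgroup containing $N(g)\cap G$.*

Recall that $N(ab)=N(a)+aN(b)a^{-1}$, where $+$ is symmetric difference. From $g\delta(x)=xv$ we get
$$N(g)+gN(\delta(x))g^{-1}=N(x)+xN(v)x^{-1}.$$
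Both $x$ and $\delta(x)$ lie in $W^D$, and $g^{-1}Gg=\delta(x)W_D\delta(x)^{-1}$. So neither $N(x)$ nor $gN(\delta(x))g^{-1}$ meets $G$. Therefore $N(g)\cap G=xN(v)x^{-1}$.

Under conjugation by $x$, the restriction of $\theta$ to $G$ corresponds to the automorphism $a\mapsto v\delta(a)v^{-1}$ of $W_D$. A subgroup containing $N(v)$ contains every letter of a reduced expression of $v$, and hence $v$. If it is also stable under this automorphism, it is stable under $\delta$. It is then all of $W_D$, by the definition of $Y_g$. This proves (c). We also note that
$$g\delta(y)=yv',\qquad\text{where } v'=w_Dvw_D\in W_D.\tag{d}$$

We prove (b). By (c), $G\subset W_K$, so $yW_D\subset W_Ky$. By (d), the coset $W_Ky$ is stable under $\delta$, so its minimal element $b$ is fixed by $\delta$. Thus $D(b)$ is a stable subset of $D(y)$, and $D(b)\subset D$. If $s\in D(b)$, then $ys\in W_Ky$, so $bs\in W_Kb$. This contradicts the minimality of $b$. Hence $b=1$ and (b) holds.

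We prove (a). Let $V$ be the reflection representation, with simple roots $\alpha_s$, and let $\operatorname{ht}$ be the linear form with $\operatorname{ht}(\alpha_s)=1$ for all $s$. We let $\delta$ permute the simple roots, and we write $\theta$ also for the operator $g\delta$ on $V$. Since $W$ is a discrete subgroup of $GL(V)$ ([B, V, 4.4]), only finitely many roots have height in a given bounded interval.

Suppose that $Y_g$ is infinite. By (c) there are only finitely many possibilities for the finite group $G$, and hence for the roots $y\alpha_s$, $s\in D$. So there is an infinite subset $Y\subset Y_g$ on which $D(y)$, $v$ and the roots $y\alpha_s$ $(s\in D)$ are constant. By (d), for any $s\in S$,
$$\theta(y\alpha_s)-y\alpha_{\delta(s)}=y(v'\alpha_{\delta(s)}-\alpha_{\delta(s)}).$$
The right side is independent of $y\in Y$, since $v'\alpha_{\delta(s)}-\alpha_{\delta(s)}$ is a combination of the $\alpha_t$, $t\in D$.

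Call $s$ *good* if $\operatorname{ht}(y\alpha_s)$ is bounded below on $Y$. The elements of $D$ and of $S-D(y)$ are good, so every $\delta$-orbit contains a good element. If $\delta(s)$ is good, then $\operatorname{ht}(\theta(y\alpha_s))$ is bounded below, so $\theta(y\alpha_s)$ is positive or lies in a fixed finite set. As $\theta^{-1}$ makes only finitely many positive roots negative, $s$ is good. Thus every $s\in S$ is good.

Choose a sequence $y_1,y_2,\dots$ in $Y$ with strictly increasing lengths. For each $s$, the numbers $\operatorname{ht}(y_i\alpha_s)$ lie in a well-ordered subset of $\mathbf R$. Passing to a subsequence, we may assume that they are nondecreasing in $i$ for every $s$. Then $\operatorname{ht}(y_2\alpha)\ge\operatorname{ht}(y_1\alpha)$ for all positive roots $\alpha$. So every positive root made negative by $y_2$ is made negative by $y_1$, and $l(y_2)\le l(y_1)$. This contradiction completes the proof.

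**Proposition 2.5.** *For each $h\in H$, the sum $\Theta(h)=\sum_{y\in W}\Theta_y(h)$ has finitely many nonzero terms, and $\Theta$ is a summable $\delta$-trace.*

Finiteness follows from 2.3(a) and 2.4(a).

Let $s\in S$ and $h\in H$. We show that $\Theta(T_sh)=\Theta(hT_{\delta(s)})$. Choose a finite set $B=sB\subset W$ containing every $y$ which contributes to either side. For spherical stable $J$ let
$$M_J=\bigoplus_{x\in W^J,\ xw_J\in B}T_xH_J ,$$
and let $\mathrm{pr}:H\to M_J$ be the projection along the other $T_xH_J$. For $h'\in H$ let $g_{h'}$ be the semilinear endomorphism $m\mapsto\mathrm{pr}(h'\delta(m))$ of the free right $H_J$-module $M_J$. By definition,
$$\sum_{y\in B}\Theta_y(h')=\sum_J\epsilon_J\operatorname{tr}_{\sigma_J}(g_{h'}).$$
For $x\in W^J$ we have either $sx\in W^J$ or $sxW_J=xW_J$. So the set of cosets $xW_J$ occurring in $M_J$ is stable under $s$, and $\mathrm{pr}$ commutes with left multiplication by $T_s$. Hence $g_{T_sh}=T_sg_h$ and $g_{hT_{\delta(s)}}=g_hT_s$. These have the same trace by 1.1(a). Since the $T_s$ generate $H$, the form $\Theta$ is a $\delta$-trace.

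It remains to prove summability. Let $\rho=\max_s|q_s|$, and let $\nu$ be the maximum of $l(w_J)$ over all spherical $J$. Only finitely many values $\Theta_{w_D}(T_v)$ occur in 2.1(a). So it suffices to show that $[T_{xv}:T_wT_{\delta(x)}]$ tends to $0$ as $l(w)\to\infty$, uniformly in $x$ and $v$.

Expand $T_wT_{\delta(x)}$ by applying the letters of a reduced expression of $w$ one at a time. The coefficient is a sum over paths from $\delta(x)$ to $xv$. A step with letter $s$ goes up with factor $1$, goes down with factor $q_s$, or stays with factor $q_s-1$. The letters in a run of consecutive stays are left descents of a single element and form a reduced word, so the run has length at most $\nu$.

If a path has $a$ up steps and $b$ down steps, then $a-b=l(v)\le\nu$. Therefore
$$l(w)\le(a+b)+(a+b+1)\nu\le(2b+\nu+1)(\nu+1).$$
The path contributes a term of absolute value at most $\rho^b$, and $b\to\infty$ with $l(w)$. This completes the proof.

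**2.6.** We prove Theorem 0.5(b). Let $\iota$ be the involutive automorphism of $H$ with $\iota(T_s)=-q_sT_s^{-1}$. It commutes with $\delta$ and preserves each $H_J$. We show that for spherical stable $K$ and $h\in H_K$,
$$\Theta(h)=\sigma_K(\iota(h)).\tag{a}$$
The theorem then follows by applying 2.5 to the compatible family $(\sigma_J\circ\iota)$.

By 2.3(a) and 2.4(b), only the elements $y\in W_K$ contribute to $\Theta(h)$. Thus
$$\Theta(h)=\sum_{J\subset K,\ J\ \mathrm{stable}}\epsilon_J\sum_{x\in W^J\cap W_K}\sigma_K(\pi_{J,x}(h)).\tag{b}$$
To evaluate this we follow [K]. Consider the complex of bimodules
$$C^k=\bigoplus_{J\subset K,\ |J|=k}(H_K\otimes_{H_J}H_K)\otimes\lambda_J,$$
whose differential is formed from the natural surjections as in 1.2. The right module $H_K\otimes_{H_J}H_K$ is free with basis $T_x\otimes1$, $x\in W^J\cap W_K$. So the right side of (b) is the alternating sum of the traces $\operatorname{tr}_{\sigma_K}$ of the semilinear map $m\mapsto h\delta(m)$ on the $C^k$.

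The element $T_x\otimes T_x^{-1}$ of $H_K\otimes_{H_J}H_K$ depends only on $xW_J$, and these elements form another basis. They identify $C^\bullet$, as a complex of right modules, with $Z^\bullet\otimes H_K$, where $Z^\bullet$ is the complex of 1.2 for $W_K$. Hence $0\to\xi H_K\to C^0\to C^1\to\cdots$ is exact, where $\xi H_K$ is free on
$$\xi=\sum_{w\in W_K}(-1)^{l(w)}T_w\otimes T_w^{-1}.$$
Clearly $\delta(\xi)=\xi$. For $s\in K$, grouping $w$ with $sw$ writes $\xi$ in the form $m-T_smT_s^{-1}$. The quadratic relation gives
$$T_s\xi=T_sm-(q_s-1)T_smT_s^{-1}-q_smT_s^{-1}=\xi\,\iota(T_s).$$
Thus $h\delta(\xi)=\xi\,\iota(h)$, and (a) follows from 1.1(b).

**2.7.** We prove Theorem 0.3(a). By 0.5(b) and 1.5 it is enough to construct a compatible family with $\sigma_J(e_J)=1/\mathbf P_J^\delta$. Here $e_J\in H_J$ is given by the formula in 1.3. We use the Mackey formula, in the manner of [So].

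For spherical stable sets $K\subset J$, let $\chi_K^J(h)$ be the trace of the linear map $m\mapsto h\delta(m)$ on $H_Je_K$. This is a $\delta$-trace on $H_J$. Let $V_J$ be the span of the $\chi_K^J$ for varying $K$.

Let $L\subset J$ be stable. Let $d$ run over the minimal representatives of $W_L\backslash W_J/W_K$, and set $L_d=L\cap dKd^{-1}$. By [GP, 2.1] we have $H_Je_K=\bigoplus_dH_LT_de_K$, and $H_LT_de_K\cong H_Le_{L_d}$. Since $\delta$ permutes these summands,
$$\chi_K^J|_{H_L}=\sum_{d=\delta(d)}\chi^L_{L_d}.\tag{a}$$
In particular $V_J$ restricts into $V_L$. Each term of (a) takes the value $1$ at $e_L$. The $\delta$-fixed $d$ are exactly the minimal representatives of $W_L^\delta\backslash W_J^\delta/W_K^\delta$. Hence
$$\chi_K^J(e_L)=|W_L^\delta\backslash W_J^\delta/W_K^\delta|.\tag{b}$$

Write $K\sim K'$ if $W_K^\delta$ and $W_{K'}^\delta$ are conjugate in $W_J^\delta$. In this case we can choose $d\in W_J^\delta$ with $dW_K^\delta d^{-1}=W_{K'}^\delta$ and with $d$ minimal in $W_{K'}dW_K$. Then
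$$w_{K'}\in W_{K'}\cap dW_Kd^{-1}=W_{K'\cap dKd^{-1}},$$
so $K'\subset dKd^{-1}$, and equality holds by symmetry. Hence $\mathbf P_K^\delta=\mathbf P_{K'}^\delta$. Also $e_{K'}T_d=T_de_K$, so right multiplication by $T_d$ shows that $\chi_K^J=\chi_{K'}^J$.

Let $K,L$ run over representatives for $\sim$. The matrix (b) is then the Gram matrix of the permutation characters of the finite Coxeter group $W_J^\delta$ attached to pairwise nonconjugate standard parabolic subgroups. These characters are linearly independent ([So], [GP, 2.4]), so the matrix is invertible.

Hence there is a unique $\sigma_J\in V_J$ such that $\sigma_J(e_L)=1/\mathbf P_L^\delta$ for all stable $L\subset J$. By (a) and uniqueness, the $\sigma_J$ form a compatible family. This proves 0.3(a).

## 3. The case of involutions

**3.1.** In this section $\delta=*$ has square $1$. Recall from [L2, §1] that if $s,t\in S$, $l(sw)=l(wt)$ and $l(swt)=l(w)$, then $sw=wt$. For $z\in\mathbf I_*$ we have $l(sz)=l(zs^*)$. So either $szs^*=z$ or $l(szs^*)=l(z)\pm2$.

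Let $f$ be supported on $\mathbf I_*$, and consider the equation $f(T_sT_w)=f(T_wT_{s^*})$.

If $l(sw)=l(ws^*)$, the equation is equivalent to $f(sw)=f(ws^*)$. This holds automatically: if $sw$ or $ws^*$ lies in $\mathbf I_*$, then $l(sws^*)=l(w)$, and so $sw=ws^*$.

If $l(sw)\ne l(ws^*)$, then $w\notin\mathbf I_*$. The equation says that the value of $f$ at the longer of $sw,ws^*$ is $q_s$ times its value at the shorter.

Thus $f$ is a $*$-trace if and only if
$$f(szs^*)=q_sf(z)\quad\text{for all }z\in\mathbf I_*,\ s\in S\text{ with }l(szs^*)=l(z)+2.\tag{a}$$
We call such functions *admissible*. An admissible function with property $\mathbf X$ will be called a *solution*.

A stable set $J$ is *cuspidal* if it is spherical and $w_Jsw_J=s^*$ for all $s\in J$. The next lemma is due to Richardson [R] and Springer [Sp]; we include a proof.

**Lemma 3.2.** (a) *Any $z\in\mathbf I_*$ has the form $xw_Jx^{*-1}$, with $J$ cuspidal and $l(z)=2l(x)+l(w_J)$.*

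(b) *If $J,K$ are cuspidal and $w_J,w_K$ lie in the same twisted class, then $K=xJx^{-1}$ for some $x\in W^*$.*

Let $J$ be the left descent set of $z$. By induction on $l(z)$ we may assume in (a) that $sz=zs^*$ for all $s\in J$. Write $z=w_Jy$. The lengths add, and $y$ has no left descent in $J$. We have $y=w_Jz=z(w_J)^*$, so $y\in\mathbf I_*$. If $t$ were a left descent of $y$, then $t^*$ would be a right descent of $y$ and hence of $z$, which would give $t\in J$. Therefore $y=1$, $z=w_J$ and $J$ is cuspidal.

For (b), note that the roots sent to their negatives by the operator $w_J\circ*$ are exactly the roots of $W_J$. So if $w_K=xw_Jx^{*-1}$, then $x$ maps the roots of $W_J$ onto those of $W_K$. Since $aw_Ja^{*-1}=w_J$ for $a\in W_J$, we may assume that $x\in W^J$. Then $xJx^{-1}=K$. It follows that $w_K=xw_Jx^{-1}$, and so $x^*=x$.

**3.3.** In an extension of $\mathcal K$ choose square roots $u_s$ of the $q_s$, equal whenever the $q_s$ are equal. Condition 3.1(a) says that $f(z)/u_z$ is constant on twisted classes.

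By 3.2, admissible functions $f$ therefore correspond bijectively to functions $\gamma$ on the cuspidal subsets which are invariant under conjugacy by $W^*$. The correspondence is
$$f(xw_Jx^{*-1})=q_x\gamma(J),$$
where the lengths add as in 3.2(a). In particular every admissible function is summable.

If $f$ is a solution and $J$ is cuspidal, then
$$\gamma(J)=\mathbf P_J/\mathbf P_J^*-\sum_{z\in\mathbf I_*\cap W_J,\ z\ne w_J}f(z).\tag{a}$$
By 3.2(a) for $W_J$, the right side involves only values $\gamma(K)$ with $K\subsetneq J$. Hence there is at most one solution.

**3.4.** We consider the two finite dihedral cases in which $S$ is not cuspidal.

Assume first that $S=\{s,s^*\}$ and $m(s,s^*)=2k$. Write $q=q_s$. The set $\mathbf I_*$ consists of the elements of even length, and it is a single twisted class. If $f$ is admissible and $f(1)=1$, then
$$\mathcal R_S(f)=1+2q+\dots+2q^{k-1}+q^k=\mathbf P_S/(1+q^k).$$
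Since $\mathbf P_S^*=1+p_S$, a solution exists if and only if 0.3(i) holds.

Assume next that $S=\{s,t\}$, $*=1$ and $m(s,t)=m=2k+1$. Write $q=q_s=q_t$ and $p=p_s=p_t$. The proper subsets of $S$ force $f(1)=1$ and $f(s)=f(t)=(q-p)/(1+p)$. Then
$$\mathcal R_S(f)=1+\frac{q-p}{1+p}\,(2+2q+\dots+2q^{k-1}+q^k)=\frac{(1+q)(1-p-q^{k+1}+pq^k)}{(1+p)(1-q)}.$$
On the other hand,
$$\frac{\mathbf P_S}{\mathbf P_S^*}=\frac{(1+q)(1-q^m)(1-p)}{(1+p)(1-q)(1-p^m)}.$$
So a solution exists if and only if 0.3(ii) holds.

That condition is satisfied when $q=p$ or $q=p^2$. For $k=1$ it reduces to $(q-p)(q-p^2)=0$. In general it can be written as
$$pq^k+p^{m+1}+p^mq^{k+1}+q^m=q^{k+1}+p^m+p^{m+1}q^k+pq^m .$$
If $p,q$ are positive powers of one indeterminate, the lowest terms give $pq^k=q^{k+1}$ or $pq^k=p^m$. So $q=p$ or $q=p^2$ in this case too.

**3.5.** We prove Theorem 0.3(b). Uniqueness was shown in 3.3. A solution restricts to a solution on each $W_J$ with $J$ stable, so (i) and (ii) are necessary by 3.4. We assume them and prove existence by induction on $|S|$.

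For each proper stable $J$ there is a solution $f_J$ on $W_J$. By uniqueness these are compatible with restriction. For proper cuspidal $J$ set $\gamma(J)=f_J(w_J)$. If $x\in W^*$ and $xJx^{-1}=K$, then conjugation by $x$ is an isomorphism $(W_J,J)\to(W_K,K)$ which respects $*$, $q$ and $p$. So $\gamma(J)=\gamma(K)$, again by uniqueness. If $S$ itself is cuspidal, then $\{w_S\}$ is a twisted class, and we define $\gamma(S)$ by 3.3(a).

The resulting admissible function restricts to $f_J$ for every proper stable $J$. It is a solution if $S$ is cuspidal, by construction. It is also a solution if $W$ is infinite, by 1.5.

It remains to treat the case where $W$ is finite and $S$ is not cuspidal. Solutions multiply under direct products, so we may assume that $*$ permutes the irreducible components transitively. The dihedral groups were treated in 3.4. By the classification of finite Coxeter groups, four cases remain, and in each we exhibit a solution.

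(1) *$W=W'\times W'$ and $*$ interchanges the factors.* By (i), $p_{\{s,s^*\}}=q_s$. The function $f(w,w^{-1})=q_w$ is a solution.

(2) *$*=1$ and $W$ has type $A_n$ $(n\ge3)$, $D_{2n+1}$ $(n\ge2)$ or $E_6$.* The $q_s$ have a common value $q$, and the $p_s$ have a common value $p$. By (ii), $q=p$ or $q=p^2$. If $q=p$, the characteristic function of $\{1\}$ is a solution. If $q=p^2$, we use 0.1(a) with $u=p$.

(3) *$*\ne1$ and $W$ has type $F_4$.* The $q_s$ have a common value $q$, and (i) gives $p_w=q^{l(w)/2}$. No $s$ is conjugate to $s^*$, so $\phi=0$. We use 0.1(a), both sides of which are now series in $u^2$, with $u^2=q$.

(4) *$*\ne1$ and $W$ has type $D_{2n}$ $(n\ge2)$.* The $q_s$ have a common value $q$, and $p_\omega=q$ for the orbit $\omega$ with two elements. The fixed generators form a diagram of type $A_{2n-2}$. So they have a common parameter $p$, with $q=p$ or $q=p^2$.

If $q=p^2$, we use 0.1(a) with $u=p$. If $q=p$, we take $f(z)=q^{l(z)/2}$ on the twisted class of $1$ and $f=0$ elsewhere. Any $W_J$ with $J$ stable is the product of a group on which $*$ is trivial and at most one group of type $D_j$, $j\ge2$. The twisted class of $1$ in $D_j$ has one element of each length $0,2,\dots,2j-2$. Moreover $1+q+\dots+q^{j-1}$ is the quotient of the Poincaré polynomials of $D_j$ and of its fixed subgroup $B_{j-1}$. So $f$ is a solution.

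This completes the proof of Theorem 0.3.

**3.6.** We prove Corollary 0.4. Take $q_s=u_s^2$ and $p_w=u_w$. Conditions (i) and (ii) hold, so there is a unique solution $f$. We set $c(z)=f(z)/u_z$. By 3.3 this function is constant on twisted classes, and by 3.3(a) its values are rational functions. The corollary follows.

For cuspidal $J$, uniqueness shows that $c(w_J)$ is the product of the values $c(w_K)$ over the irreducible components $K$ of $J$. If $u_s=u$ for all $s\in K$, then $c(w_K)=((u-1)/(u+1))^{\phi(w_K)}$. So new factors arise only from components of type $B_n$, $F_4$ or $I_2(2k)$. They are computed by 3.3(a); we do not give a closed formula for them in general.

For example, if $K=\{s,t\}$ has type $B_2$ and $u_s=a$, $u_t=b$, then 3.3(a) gives
$$c(w_K)=\frac{2(1+a^2)(1+b^2)}{(1+a)(1+b)(1+ab)}-1 .$$
This has a pole along $ab=-1$. For $b=a$ it reduces to $(a-1)^2/(a+1)^2$.

**3.7.** Let $\mathcal C$ be the twisted class of $1$, and let $l'$ be the length function of the Coxeter group $W^*$. Hultman [H, §5] considered the factorization
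$$\sum_{w\in W}u^{l(w)}=\Big(\sum_{z\in\mathcal C}u^{l(z)/2}\Big)\Big(\sum_{w\in W^*}u^{l'(w)}\Big).\tag{a}$$
Comparison of the coefficients of $u$ shows that (a) forces $m(s,s^*)\in\{1,2,\infty\}$ for all $s\in S$. He proved that this condition is sufficient when $W$ is finite. We show:

(b) *For any $W$, the identity* (a) *holds if and only if $m(s,s^*)\in\{1,2,\infty\}$ for all $s\in S$.*

Assume the condition. Take $q_s=p_\omega=u$, and let $f(z)=u^{l(z)/2}$ on $\mathcal C$ and $f=0$ elsewhere. This function is admissible. By 3.2, for stable $J$ the set $\mathcal C\cap W_J$ is the twisted class of $1$ in $W_J$. So Hultman's theorem gives 0.2(a) for all spherical stable $J$, and (b) follows from 1.5. (In this one-parameter situation the recurrence of [dM] could be used in place of 0.5(a).)

## 4. The case of Weyl groups

**4.1.** Let $W$ be the Weyl group of a generalized Cartan matrix, and let $\delta$ be a symmetry of this matrix. Let $n\ge1$ satisfy $\delta^n=1$, and let $r$ be a prime number. We take $\mathcal K=\mathbf Q_r$, $q_s=r^n$ and $p_w=r^{l(w)}$.

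For spherical stable $J$, let $\mathcal B_J$ be the flag variety of the corresponding adjoint group over $\overline{\mathbf F}_r$. Let $F$ be the Frobenius map of the $\mathbf F_r$-structure which induces $\delta$ on $W_J$. For $w\in W_J$ set
$$\sigma_J(T_w)=\frac{\big|\{B\in\mathcal B_J^{F^n};\ B\text{ and }F(B)\text{ are in relative position }w\}\big|}{|\mathcal B_J^F|}.$$

The algebra $H_J$ acts on the functions on $\mathcal B_J^{F^n}$. The numerator is the trace of $T_w\Phi$ on this space, where $(\Phi\varphi)(B)=\varphi(F^{-1}(B))$. Since $\Phi T_w=T_{\delta(w)}\Phi$, the form $\sigma_J$ is a $\delta$-trace.

Let $K\subset J$ be stable and let $w\in W_K$. Each $B$ counted in the numerator lies in a unique parabolic subgroup of type $K$, and this subgroup is $F$-stable. There are $|\mathcal B_J^F|/|\mathcal B_K^F|$ such $F$-stable subgroups. In each of them the Borel subgroups form a copy of $\mathcal B_K$, compatibly with $F$. Hence the family $(\sigma_J)$ is compatible. Finally,
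$$\sum_{w\in W_J}\sigma_J(T_w)=|\mathcal B_J^{F^n}|/|\mathcal B_J^F|=\mathbf P_J/\mathbf P_J^\delta .$$
From 0.5(b) and 1.5 we obtain the following result.

**Corollary 4.2.** *The family $(\sigma_J)$ of 4.1 extends to a summable $\delta$-trace, and any such extension $f$ satisfies*
$$\sum_{w\in W}f(w)=\frac{\sum_{w\in W}r^{nl(w)}}{\sum_{w\in W^\delta}r^{l(w)}}\qquad\text{in }\mathbf Q_r .$$

If $n=2$, each $\sigma_J$ is supported on twisted involutions. By the uniqueness in 0.3(b), it is then the summand of 0.1(a) at $u=r$.
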